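\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CA}{{\cal A}} \newcommand{\CB}{{\cal B}}
\newcommand{\CD}{{\cal D}} \newcommand{\CM}{{\cal M}}
\newcommand{\CV}{{\cal V}} \newcommand{\CW}{{\cal W}}
\newcommand{\gl}{\mathfrak g}
\newcommand{\auf}{\uparrow} \newcommand{\ab}{\downarrow}
\newcommand{\ri}{{\rm i}}

\begin{document}

\begin{center}
{\Large\bf The Complete Coupling-Independent Symmetry of the
Transfer Matrix of the One-Dimensional Hubbard Model\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The transfer matrix of the periodic Hubbard chain is known to commute
with translations, with rotations of the spins and, on an even number
of sites, with $\eta$-pairing. We prove a converse. For every length
$L\ge5$ we determine the algebra generated by the transfer matrices at
all values of the coupling $U$. It acts as a full matrix algebra in
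every symmetry sector, except for the fully polarized sectors and at
most two others, in which we diagonalize it. Hence every
$U$-independent symmetry of the transfer matrix, local or not, is a
polynomial in the known symmetries and in the projectors onto an
explicit list of multiplets. This list contains all $U$-independent
eigenvectors. For all but finitely many $U$, the transfer matrix at
that single coupling and the double occupancy already generate the
whole algebra.
\end{abstract}

\section{Introduction}
The Hubbard chain is the basic example of an integrable model of
interacting electrons. It was solved by Lieb and Wu \cite{LiWu68}.
Shastry \cite{Sh86,Sh88} embedded its Hamiltonian into a commuting
family of transfer matrices, and Olmedilla et al.\ \cite{OWA87} put
this family into fermionic form. The resulting theory is described in
\cite{Book}. Calculations for a finite chain usually begin by splitting
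the Hilbert space into blocks with the help of symmetries that do not
depend on the coupling $U$. These are translations, rotations of the
spins, the particle number and, for an even number of sites,
$\eta$-pairing \cite{HeLi71,Ya89,YaZh90}.

G\"ohmann and Murakami \cite{GoMu97} proved that all of them are
symmetries of the entire transfer matrix (see also \cite{SUW98}).
Since then the algebraic Bethe Ansatz has been completed \cite{MaRa98},
the geometry of the spectral curve has been clarified \cite{Ma16}, and
the local conserved quantities have been found explicitly
\cite{Fu23a}.

These results do not tell us whether the blocks can be split further.
This question goes back to Heilmann and Lieb \cite{HeLi71}, who
examined the Hamiltonian of the six-site ring. Yuzbashyan, Altshuler
and Shastry \cite{YAS02} found $U$-independent eigenvectors of that
ring beyond the polarized ones of Yang and Zhang \cite{YaZh90}. They
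inferred an additional $U$-independent symmetry and left its algebra
open. For chains of arbitrary length we know of two completeness
results. Fukai \cite{Fu23b} classified the conserved quantities whose
range is less than half the length of the chain. Moudgalya and
Motrunich \cite{MoMo22} studied the operators that commute with every
bond term and every on-site term separately, a requirement that
excludes translations and makes no use of integrability.

Here we answer the question for the transfer matrix of the homogeneous
ring, for every length $L\ge5$ and without any assumption of locality.
The Bethe Ansatz is not used. Section 2 contains the definitions and
the results. In section 3 we write the states in terms of spinless
fermions and two words of letters, as is familiar from the model at
infinite coupling \cite{CaIs89,OgSh90}. In section 4 we extract from
the transfer matrix an operator that measures the momenta of these
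fermions. In section 5 we show that the hopping term connects its
eigenstates by Cauchy determinants. This leads to the proof of
irreducibility in section 6. The exceptional sectors are treated in
section 7, and section 8 completes the proof. Appendix A contains a
lemma on subset sums, appendix B deals with polarized states, and
appendix C with chains of prime length.

\section{The transfer matrix and its symmetries}
We consider a periodic chain of $L\ge5$ sites with Hamiltonian
$H=T+UV$, where $U$ is real and
\begin{equation}
T=\sum_{j,\tau}(c_{j\tau}^\dagger c_{j+1\tau}
   +c_{j+1\tau}^\dagger c_{j\tau}),\qquad
V=\sum_j(n_{j\auf}-\tfrac12)(n_{j\ab}-\tfrac12).
\end{equation}
Let $N_\tau$ be the number of electrons of spin $\tau$, and
$N=N_\auf+N_\ab$. The transfer matrix is the graded trace of the
monodromy matrix of \cite{GoMu97}. In the product basis provided by the
Jordan-Wigner transformation it reads
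\begin{equation}\label{t}
t(\lambda|U)=(-\ri)^N\,{\rm tr}_0\,(\Gamma L_{0L}\cdots L_{01}),\qquad
\Gamma=\prod_\tau(-1)^{(N_\tau-1)n_{0\tau}},
\end{equation}
where $0$ labels an auxiliary site and
\begin{equation}
L_{0j}=r_{0j\auf}\,r_{0j\ab}\,e^{h\sigma^z_{0\auf}\sigma^z_{0\ab}},
\qquad \sinh(2h)=\tfrac U4\sin(2\lambda).
\end{equation}
The matrix $r_{0j\tau}$ acts on the occupation numbers of species
$\tau$ at the sites $0$ and $j$. If they are equal, it multiplies by
$a=\cos\lambda$. If they differ, it exchanges them with amplitude $1$
or leaves them in place with amplitude $b=\sin\lambda$. With
$g=e^{2h}$ we have $g-1/g=Uab$.

We need the following known facts \cite{Sh88,OWA87,GoMu97}. At fixed
$U$ the operators $t(\lambda|U)$ commute with each other. Furthermore
$t(0)=(-\ri)^N\hat U$, where $\hat U$ is the shift operator,
$\hat Uc_{j\tau}\hat U^{-1}=c_{j+1\tau}$, $\hat U|0\rangle=|0\rangle$.
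The next terms of the expansion are
\begin{equation}
\ln\bigl(t(0)^{-1}t(\lambda|U)\bigr)
 =\lambda H+\lambda^2(\tfrac12I_2+\mbox{const})+{\cal O}(\lambda^3),
\end{equation}
\begin{equation}\label{I2}
I_2=J+U\sum_{j,\tau}(c_{j\tau}^\dagger c_{j+1\tau}
 -c_{j+1\tau}^\dagger c_{j\tau})(1-n_{j,-\tau}-n_{j+1,-\tau}),
\end{equation}
with $J=\sum_{j,\tau}(c_{j+2\tau}^\dagger c_{j\tau}
-c_{j\tau}^\dagger c_{j+2\tau})$. Finally, $t(\lambda|U)$ commutes with
$\hat U$ and with a Lie algebra $\gl$. For even $L$ this is the
su(2)$\oplus$su(2) of rotations and $\eta$-pairing. For odd $L$ it is
the su(2)$\oplus$u(1) of rotations and particle number.

The \emph{sector} $\CM(S,N,p)$ is the space of highest weight vectors
of spin $S$ with $N$ electrons and $\hat U=e^{\ri p}$. For even $L$ we
also require them to be annihilated by the lowering operator $\eta^-$.
Then $N\le L$, and the $\eta$-spin is $(L-N)/2$. The Hilbert space is
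\begin{equation}\label{dec}
\bigoplus_{S,N,p}\CV_{S,N}\otimes\CM(S,N,p),
\end{equation}
where the $\CV_{S,N}$ are irreducible representations of $\gl$. An
operator commuting with $\gl$ and $\hat U$ is the same as a collection
of operators, one on each sector.

Let $\nu=\min(N,2L-N)$. We call a sector \emph{exceptional} in the
following three cases, and \emph{regular} otherwise.
\begin{itemize}
\item[(a)] $2S=\nu$. These are the polarized sectors.
\item[(b)] $N=L$, $S=L/2-1$ and $e^{\ri p}=(-1)^{L-1}$.
\item[(c)] $L$ is even, $N=2$, $S=0$ and $p=\pi$.
\end{itemize}
In section 7 we give an explicit orthogonal basis of each exceptional
sector, independent of $U$. The $\gl$-multiplets generated by these
basis vectors will be called exceptional multiplets.

Let $\CA$ be the algebra generated by the $t(\lambda|U)$ for all real
$\lambda$ and $U$. Let $\CD$ be the algebra of all operators that
commute with $\gl$ and $\hat U$ and are diagonal in these bases. We
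shall prove the following statements.
\begin{itemize}
\item[(A)] \emph{$\CA=\CD$. In particular, $\CA$ acts irreducibly on
every regular sector.}
\item[(B)] \emph{An operator commutes with $t(\lambda|U)$ for all
$\lambda$ and $U$ if and only if it is a polynomial in the generators
of $\gl$, in $\hat U$ and in the projectors onto the exceptional
multiplets.}
\item[(C)] \emph{A vector is an eigenvector of $t(\lambda|U)$ for all
$\lambda$ and $U$ if and only if it belongs to an exceptional
multiplet. There are $2^L+4\lfloor L/4\rfloor$ such multiplets for even
$L$ and $2^{L+1}+L-2$ for odd $L$.}
\item[(D)] \emph{For all but finitely many $U$, the algebra $\CA$ is
generated by $V$ and the transfer matrices at this single coupling. If
$L$ is prime, $\CA$ is also generated by $t(0)$ and the operators $H$,
$I_2$ at any two distinct couplings.}
\end{itemize}

\section{Spin words and $\eta$-words}
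We call the states $\auf,\ab$ of a site spin letters, and the empty and
doubly occupied states $\circ,\bullet$ $\eta$-letters. On states with
$n$ spin letters $V=(L-2n)/4$. We call this eigenspace \emph{layer}
$n$. The projector $Q_n$ onto it is a polynomial in $V$. A layer is
\emph{inner} if $0<n<L$. We always write $\ell=L-n$.

Suppose the spin letters $\sigma_1,\dots,\sigma_n$ sit at
$x_1<\dots<x_n$ and the $\eta$-letters $\alpha_1,\dots,\alpha_\ell$ at
$y_1<\dots<y_\ell$. We identify
\begin{equation}\label{basis}
c_{x_1\sigma_1}^\dagger\cdots c_{x_n\sigma_n}^\dagger
\prod_{l:\,\alpha_l=\bullet}(-1)^{y_l}
c_{y_l\auf}^\dagger c_{y_l\ab}^\dagger|0\rangle
\;=\;f_{x_1}^\dagger\cdots f_{x_n}^\dagger|0\rangle
\otimes\sigma\otimes\alpha ,
\end{equation}
where the $f_x$ are spinless fermions. Rotations act only on the word
$\sigma$, and $\eta$-pairing acts only on the word $\alpha$, each as
the total spin of a chain of spins $\frac12$.

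For given $S$ and $N$ the layers are $n=2S,2S+2,\dots,\nu$, and the
number of letters $\bullet$ is $d=(N-n)/2$. The words lie in
$R_n=R_n^s\otimes R_n^\eta$. Here $R_n^s$ consists of the highest
weight vectors of spin $S$. For odd $L$ the space $R_n^\eta$ is spanned
by all words with $d$ letters $\bullet$. For even $L$ it consists of
the lowest weight vectors in this span.

Define cyclic shifts of the words by
\begin{equation}
C_s\,\sigma_1\dots\sigma_n=\sigma_n\sigma_1\dots\sigma_{n-1},\qquad
C_\eta\,\alpha_1\dots\alpha_\ell
 =\epsilon(\alpha_\ell)\,\alpha_\ell\alpha_1\dots\alpha_{\ell-1},
\end{equation}
where $\epsilon(\circ)=1$ and $\epsilon(\bullet)=(-1)^L$. On an empty
word the shift is $1$. By (\ref{basis}), the operator $(-1)^d\hat U$
moves every letter one site to the right. If site $L$ carries an
$\eta$-letter, it applies $C_\eta$ to the words. Otherwise it applies
$(-1)^{n-1}C_s$.

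The hopping term decomposes as
$T=\sum_j(K_j+K_j^\dagger+B_j+B_j^\dagger)$. The operator $K_j$ moves a
spin letter from $j+1$ to $j$ in exchange for an $\eta$-letter, and
$B_j$ turns two spin letters on $j,j+1$ into two $\eta$-letters. Acting
on (\ref{basis}) we find
\begin{equation}\label{K}
K_j=f_j^\dagger f_{j+1}\quad(j<L),\qquad
K_L=f_L^\dagger f_1\otimes\Omega,\qquad \Omega=C_s^{-1}C_\eta,
\end{equation}
\begin{equation}\label{B}
B_1=f_2f_1\otimes E,\qquad E=u_s\otimes u_\eta^\dagger .
\end{equation}
Here $u_s^\dagger$ puts the singlet $\auf\ab-\ab\auf$ in front of a
spin word, and $u_\eta^\dagger$ puts the singlet
$\circ\bullet-\bullet\circ$ in front of an $\eta$-word. For either
type, $uu^\dagger=2$ and $u^\dagger u=1-P_{12}$, where $P_{12}$
transposes the first two letters. We set $K=\sum_jK_j$ and
$B=\sum_jB_j$. The second sum in (\ref{I2}) equals $K-K^\dagger$.

Let $R_n[\gamma]$ be the joint eigenspace of $C_s$ and $C_\eta$ in
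$R_n$ with eigenvalues $\gamma=(\gamma_s,\gamma_\eta)$. On it $\Omega$
equals $\omega=\gamma_\eta/\gamma_s$, and by (\ref{K}) the fermions are
free with boundary twist $\omega$. An orthogonal basis of their states
is
\begin{equation}
|z\rangle=\prod_{i=1}^n\Bigl(\sum_{x=1}^Lz_i^x f_x^\dagger\Bigr)|0\rangle ,
\end{equation}
where $z=\{z_1,\dots,z_n\}$ runs through the sets of $n$ distinct
$L$th roots of $\omega$. On $|z\rangle\otimes R_n[\gamma]$ we have
\begin{equation}\label{eig}
K=\sum_iz_i,\qquad (-1)^d\hat U=\gamma_\eta\prod_iz_i^{-1}.
\end{equation}
Hence
\begin{equation}\label{sector}
\CM(S,N,p)=\bigoplus_{n,\gamma,z}|z\rangle\otimes R_n[\gamma],
\qquad\mbox{where}\quad \prod_iz_i=(-1)^d\gamma_\eta e^{-\ri p}.
\end{equation}
We call $z$ \emph{admissible} for $\gamma$ if it satisfies this
condition. The $L$th powers of its two sides agree, because
$\gamma_s^n=1$ and $\gamma_\eta^\ell=(-1)^{Ld}$. If we write
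$z_i=\rho\zeta^{k_i}$ with $\rho^L=\omega$ and $\zeta=e^{2\pi\ri/L}$,
the condition therefore just prescribes $\sum_ik_i$ modulo $L$. In an
inner layer every $\gamma$ has an admissible $z$ (appendix A). In the
layers $0$ and $L$ there is only one fermion state, and the condition
fixes $\gamma$.

\section{A strong coupling limit of the transfer matrix}
Fix $\xi>0$. For large $U$ we can choose $\lambda\in(0,\pi/4)$ such
that $bg=\xi$. Then $Uab^2=\xi-b^2/\xi$, so $b\to0$ and $g\to\infty$ as
$U\to\infty$. We will show that on every inner layer the limit
\begin{equation}\label{lim}
F_n(\xi)=\lim_{U\to\infty}g^{\,n-L/2}\,Q_n\,t(\lambda|U)\,Q_n
\end{equation}
exists, and that it acts on $|z\rangle\otimes R_n[\gamma]$ as the
number
\begin{equation}\label{F}
F_n(\xi)=(-\ri)^n\gamma_\eta\prod_{i=1}^n(z_i^{-1}+\xi).
\end{equation}

A matrix element of (\ref{t}) is a sum over the letters on the $L$
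auxiliary bonds. Each bond contributes $g^{1/2}$ if it carries an
$\eta$-letter and $g^{-1/2}$ otherwise. Let us say that a species
\emph{passes} at a vertex if it takes the amplitude $b$ there. If no
species passes, the vertex exchanges its two incoming letters. The
outgoing auxiliary letter and the incoming letter of the site are of
opposite type if and only if exactly one species passes.

Let $m_s$ and $m_\eta$ count the vertices with exactly one passing
species whose site has an incoming spin letter or $\eta$-letter,
respectively. Let $m_2$ count the vertices with two passing species.
Then $\ell+m_s-m_\eta$ auxiliary bonds carry $\eta$-letters. Up to a
phase and a power of $a$, the weight of the configuration is
\begin{equation}
g^{L/2-n}\,\xi^{m_s}\,(b/g)^{m_\eta}\,b^{2m_2}.
\end{equation}
Only configurations with $m_\eta=m_2=0$ survive in (\ref{lim}). At a
vertex counted by $m_s$ there are two possibilities. If the incoming
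auxiliary letter is an $\eta$-letter, both letters stay in place. If it
is a spin letter, two spin letters turn into $\eta$-letters. No
surviving vertex creates spin letters, so the projectors in
(\ref{lim}) exclude the second possibility.

A surviving configuration is thus described by the set $I$ of sites
whose spin letter stays in place, and its weight is $\xi^{|I|}$ times a
phase. Every maximal block $j+1,\dots,j+r$ of $I$ is preceded by an
$\eta$-letter at $j$, which jumps to $j+r+1$. All other letters move
one site to the right. The same move is made by $K_I\,t(0)$, where
$K_I=\prod_{j\in I}K_j$ is ordered so that $K_j$ acts before $K_{j+1}$.
On states that do not allow the move, $K_I\,t(0)$ vanishes.

The phases agree as well. In the Jordan-Wigner basis the non-zero
entries of $K_j$, $j<L$, equal $1$. The operator $t(0)$ carries the
phase $(-\ri)^N\Gamma(\beta)$, where $\beta$ is the letter it takes
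from $L$ to $1$. Therefore $K_L=t(0)K_{L-1}t(0)^{-1}$ carries the phase
$\Gamma(\alpha)/\Gamma(\beta)$ when it exchanges $\alpha$ at $L$ with
$\beta$ at $1$. In total, $K_I\,t(0)$ carries $(-\ri)^N\Gamma$
evaluated on the auxiliary letter between the sites $L$ and $1$, as in
(\ref{t}). We conclude that
\begin{equation}
F_n(\xi)=\sum_I\xi^{|I|}K_I\,t(0)\,Q_n .
\end{equation}
Such cyclically ordered sums are known from \cite{Po05}. By (\ref{K}),
$\sum_I\xi^{|I|}K_I$ replaces every $f_x^\dagger$ in a basis state by
$f_x^\dagger+\xi f_{x-1}^\dagger$, with
$f_0^\dagger=\omega f_L^\dagger$. Its eigenvalue on $|z\rangle$ is
$\prod_i(1+\xi z_i)$. Together with (\ref{eig}) and
$t(0)=(-\ri)^n(-1)^d\hat U$ this gives (\ref{F}).

Let $\CB$ be the algebra generated by $t(0)$, $T$, the $Q_n$ and the
$F_n(\xi)$. It is closed under Hermitian conjugation, since its
generators are normal, and it contains $B=\sum_nQ_{n-2}TQ_n$. The
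algebra $\CA$ contains $H$ for all $U$, hence $T$ and $V$, and it is
closed under limits because it is finite dimensional. Thus
\begin{equation}\label{BA}
\CB\subset\CA .
\end{equation}
The polynomial (\ref{F}) determines $\gamma_\eta$ through its leading
coefficient and $z$ through its zeros. It then determines
$\gamma_s=\gamma_\eta z_1^{-L}$ as well. Consequently, on any sector,
$\CB$ contains the projectors onto all summands in (\ref{sector}).

\section{Matrix elements of the hopping term}
Take two vectors of the same sector, $|z\rangle\otimes v$ with
$v\in R_n[\gamma]$ and $|w\rangle\otimes v'$ with
$v'\in R_{n-2}[\gamma']$. They have the same momentum, so all $B_j$
have the same matrix element between them. By (\ref{B}),
\begin{equation}\label{me}
\bigl(\langle w|\otimes\langle v'|\bigr)B
\bigl(|z\rangle\otimes|v\rangle\bigr)
=L\,\langle w|f_2f_1|z\rangle\,\langle v'|E|v\rangle .
\end{equation}
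Let $\omega'$ be the twist belonging to $\gamma'$. We claim that
\begin{equation}\label{nonzero}
\langle w|f_2f_1|z\rangle\ne0\qquad\mbox{if $\omega\ne\omega'$ or
$w\subset z$}.
\end{equation}

The matrix element is an overlap of two Slater determinants. Up to a
sign it is the $n\times n$ determinant whose $i$th column has the
entries $z_i$, $z_i^2$ and $\sum_{x=1}^L(z_i/w_k)^x$, $k=1,\dots,n-2$.
If $w\subset z$, these sums equal $L$ for $z_i=w_k$ and vanish
otherwise. The determinant is then $\pm L^{n-2}z'z''(z''-z')$, where
$z',z''$ are the two elements of $z$ not in $w$. If
$\omega\ne\omega'$, then
\begin{equation}
\sum_{x=1}^L(z_i/w_k)^x=\frac{z_i\,(1-\omega/\omega')}{w_k-z_i}.
\end{equation}
We obtain a determinant of Cauchy type, as in the orthogonality
catastrophe \cite{An67}. A linear relation among its rows would give a
function $\mu_0+\mu_0'X+\sum_k\mu_k/(w_k-X)$ vanishing at the $n$ points
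$X=z_i$. Its numerator has degree at most $n-1$, so all coefficients
vanish. This proves (\ref{nonzero}).

For the second factor in (\ref{me}) we will use that every non-zero
$v\in R_n[\gamma]$ satisfies
\begin{equation}\label{inj}
Ev\ne0\quad\mbox{if $n>2S$},\qquad
E^\dagger v\ne0\quad\mbox{if $n<\nu$}.
\end{equation}
Indeed, $Ev=0$ means that $v$ is symmetric in the first two spin
letters. Being an eigenvector of $C_s$, it is then symmetric in all
spin letters, whence $n=2S$. In the same way $E^\dagger v=0$ implies
that $v$ is symmetric in all $\eta$-letters. For even $L$ this says
$n=N=\nu$. For odd $L$ a symmetric eigenvector of $C_\eta$ is an
eigenvector of $\epsilon(\alpha_\ell)$. Then all $\eta$-letters are
equal, and again $n=\nu$.

\section{Irreducibility}
We will show that $\CB$ acts irreducibly on every regular sector. Let
$\CW$ be an invariant subspace. By section 4,
\begin{equation}
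\CW=\bigoplus_{n,\gamma,z}|z\rangle\otimes W_n(\gamma,z),
\qquad W_n(\gamma,z)\subset R_n[\gamma].
\end{equation}
Denote by $E_{\gamma'\gamma}$ the block of $E$ that maps $R_n[\gamma]$
to $R_{n-2}[\gamma']$. Equations (\ref{me}) and (\ref{nonzero}) imply
\begin{equation}\label{edge}
E_{\gamma'\gamma}W_n(\gamma,z)\subset W_{n-2}(\gamma',w),\qquad
E_{\gamma'\gamma}^\dagger W_{n-2}(\gamma',w)\subset W_n(\gamma,z)
\end{equation}
for admissible $z$ and $w$, whenever $\omega\ne\omega'$ or
$w\subset z$. If $n-2=0$ or $n=L$, this proviso is always met.

Assume first that the sector has at least two inner layers. Then each
inner layer has an inner neighbour. We proceed in four steps.

\emph{Step 1. For inner $n$ the space $W_n(\gamma,z)$ does not depend
on $z$.} Suppose that $n-2$ is an inner layer of the sector. Consider
the non-negative operator
\begin{equation}
G=\sum_{\gamma':\ \omega'\ne\omega}
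E_{\gamma'\gamma}^\dagger E_{\gamma'\gamma}
\end{equation}
on $R_n[\gamma]$. Every $\gamma'$ has an admissible $w$. Hence
(\ref{edge}) gives $GW_n(\gamma,z)\subset W_n(\gamma,\tilde z)$ for all
admissible $z$ and $\tilde z$.

The operator $G$ is invertible. If $Gv=0$ for some $v\ne0$, then $Ev$,
which is non-zero by (\ref{inj}), is an eigenvector of $\Omega$. Its
$\eta$-word has $\ell+2\ge3$ letters. Now $Ev$ is antisymmetric in the
$\eta$-letters $1,2$, while $\Omega Ev$ is antisymmetric in the
$\eta$-letters $2,3$. So $Ev$ is antisymmetric in three letters that
take only two values, which is impossible. It follows that
$W_n(\gamma,z)=GW_n(\gamma,z)\subset W_n(\gamma,\tilde z)$.

If instead $n+2$ is an inner layer of the sector, we use $E^\dagger$ in
place of $E$. The vector $E^\dagger v$ is antisymmetric in the spin
letters $1,2$, and $\Omega^{-1}E^\dagger v$ in the spin letters $2,3$.
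The conclusion is the same. We may therefore drop $z$ and set
$W_n=\bigoplus_\gamma W_n(\gamma)\subset R_n$.

\emph{Step 2. If $n$ and $n-2$ are inner layers of the sector, then}
\begin{equation}\label{EW}
EW_n\subset W_{n-2},\qquad E^\dagger W_{n-2}\subset W_n .
\end{equation}
For the blocks with $\omega\ne\omega'$ this is (\ref{edge}). If
$\omega=\omega'$, we need admissible sets with $w\subset z$. In terms
of the exponents $k_i$ we must find two disjoint subsets of
$\mathbb Z_L$, of sizes $n-2$ and $2$, with prescribed sums. They exist
by appendix A.

\emph{Step 3. For inner $n$ either $W_n=0$ or $W_n=R_n$.} The operators
on $R_n$ that leave $W_n$ invariant form an algebra ${\cal C}$, which
contains $C_s$ and $C_\eta$. Suppose that $n-2$ is an inner layer of
the sector. By (\ref{EW}), ${\cal C}$ contains
$E^\dagger E=2(1-P_{12})\otimes1$. Conjugating with $C_s$ we obtain all
transpositions of neighbouring spin letters. By Schur-Weyl duality
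they generate ${\rm End}(R_n^s)\otimes1$.

If $\ell=1$, then $R_n^\eta$ is one dimensional and we are done. If
$\ell\ge2$, then ${\cal C}$ also contains
\begin{equation}
E^\dagger C_\eta^2E=(1-P_{12})\otimes(1-P_{12})C_\eta^2 .
\end{equation}
The first factor is non-zero because $n>2S$, and ${\rm End}(R_n^s)$ is
a simple algebra. Hence ${\cal C}$ contains $1\otimes(1-P_{12})$.
Conjugating with $C_\eta$ we obtain all permutations of the
$\eta$-letters. For even $L$ they generate ${\rm End}(R_n^\eta)$. For
odd $L$ we also obtain $\epsilon(\alpha_\ell)$ from $C_\eta$, and with
it all matrices that are diagonal in the words. Together with the
permutations these again generate ${\rm End}(R_n^\eta)$. Thus
${\cal C}={\rm End}(R_n)$.

If instead $n+2$ is an inner layer of the sector, we argue in the
opposite order. We start from $EE^\dagger=1\otimes2(1-P_{12})$, which
is non-zero because $n<\nu$. For $n\ge2$ we then use
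$EC_s^2E^\dagger=(1-P_{12})C_s^2\otimes(1-P_{12})$.

\emph{Step 4. $\CW$ is zero or the whole sector.} By (\ref{inj}) and
(\ref{EW}), the same alternative in step 3 holds for all inner layers.
Passing to the orthogonal complement if necessary, we may assume that
all these $W_n$ vanish. A non-zero vector of $\CW$ in layer $0$ or $L$
would give, by (\ref{inj}) and (\ref{edge}), a non-zero vector in layer
$2$ or $L-2$. Hence $\CW=0$.

It remains to consider sectors with $2S<\nu$ and only one inner layer.
Since $L\ge5$, their layers are either $\{0,2\}$ or $\{L-2,L\}$.

In the first case $S=0$ and $\nu=2$, and $R_2$ is one dimensional. In
layer $0$ one letter of the $\eta$-word differs from all the others. On
such words $C_\eta$ has simple spectrum, and every momentum occurs
once. For even $L$ the lowest weight condition removes
$\gamma_\eta=1$, which corresponds to $p=\pi$. This is case (c). In all
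other cases layer $0$ contributes one vector to the sector. By
(\ref{me}), (\ref{nonzero}) and (\ref{inj}), $B^\dagger$ connects this
vector with every summand of layer $2$. All summands in (\ref{sector})
are one dimensional, so the sector is irreducible.

In the second case $N=L$ and $S=L/2-1$. Layer $L$ consists of the words
with one reversed spin and $\gamma_s\ne1$. Here
$\gamma_s=(-1)^{L-1}e^{\ri p}$, so this layer contributes one vector
unless we are in case (b). In layer $L-2$ the spin word is polarized,
and the $\eta$-word consists of one $\circ$ and one $\bullet$. For even
$L$ it is the singlet, with $\gamma_\eta=-1$. For odd $L$ there are two
eigenvectors, with $\gamma_\eta=\pm\ri$, and both overlap with the
singlet. Thus $B$ connects the vector in layer $L$ with all the
summands of layer $L-2$, which are one dimensional. The sector is again
irreducible.

\section{The exceptional sectors}
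An exceptional sector lies in a single layer, and all its summands in
(\ref{sector}) are one dimensional. They define the basis announced in
section 2. We will show now that $t(\lambda|U)$ is diagonal in this
basis for all $\lambda$ and $U$.

In case (a) the vectors of the sector have $N_\ab=0$ or, for $N>L$,
$N_\auf=L$. By appendix B the transfer matrix is diagonal in the Slater
determinants of plane waves of the other species. So is its limit
$F_n(\xi)$, if $n$ is inner. Since $F_n(\xi)$ separates the summands in
(\ref{sector}), the two bases coincide. For $n=0$ and $n=L$ the sector
is at most one dimensional. These are the states of Yang and Zhang
\cite{YaZh90}. There are $\binom L\nu$ of them for each $N$, which
gives $2^L$ multiplets for even $L$ and $2^{L+1}-1$ for odd $L$.

In case (c) we have $n=2$, $\gamma_s=-1$ and $\gamma_\eta=1$.
Admissibility means $z_1z_2=-1$. The basis vectors are
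\begin{equation}
\sum_{x<y}(-1)^x\bigl((-z_1)^{x-y}-z_1^{\,y-x}\bigr)
(c_{x\auf}^\dagger c_{y\ab}^\dagger-c_{x\ab}^\dagger c_{y\auf}^\dagger)
|0\rangle,\qquad z_1^L=-1,\quad z_1\ne\pm\ri .
\end{equation}
They are labelled by the $2\lfloor L/4\rfloor$ pairs
$\{z_1,-1/z_1\}$. The eigenvalue of $K-K^\dagger$ is $2(z_1-1/z_1)$,
and it determines the pair.

In case (b) we have $n=L-2$, $d=1$, $\gamma_s=1$ and
$\omega=\gamma_\eta$. Let $z',z''$ be the two $L$th roots of $\omega$
that are not in $z$. The product of all roots is $(-1)^{L-1}\omega$, so
admissibility means $z'z''=-1$. For even $L$ we have $\omega=-1$ and
obtain $2\lfloor L/4\rfloor$ pairs $\{z',-1/z'\}$. For odd $L$ we have
$\omega=\pm\ri$ and obtain $L-1$ pairs. The eigenvalue of
$K-K^\dagger$ is $-2(z'-1/z')$. It determines the pair and with it
$\omega$.

On a Slater determinant of plane waves, $J$ is proportional to the sum
of $\sin(2k)$ over the occupied modes. In case (c) the two electrons
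have momenta $k$ and $\pi-k$. In case (b) every momentum is occupied
exactly once. Thus $J=0$ on both sectors, and $I_2=U(K-K^\dagger)$ has
simple spectrum there for $U\ne0$. The transfer matrix commutes with
$I_2$ and is therefore diagonal. The case $U=0$ follows by continuity.
We have shown that
\begin{equation}\label{AD}
\CA\subset\CD .
\end{equation}

\section{The symmetry algebra}
The regular sectors and the lines spanned by the exceptional basis
vectors are irreducible representations of $\CB$. We claim that they
are mutually inequivalent.

Those without an inner layer are the ferromagnet in layer $L$, the
vacuum and, for odd $L$, the filled band. The last two have $t(0)=1$
and $t(0)=-1$, respectively.

For any other one, the $Q_n$ and $F_n(\xi)$ tell us which inner layers
occur and which values of $\gamma$ occur in them. If $S>0$, the lowest
inner layer is $n=2S$, with $\gamma_s=1$. If $S=0$, it is $n=2$, with
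$\gamma_s=-1$. This determines $S$. For the highest inner layer the
possibilities are
\begin{center}
\begin{tabular}{lll}
$N<L$: & $n=N$, & $\gamma_\eta=1$,\\
$N=L$, $L$ even: & $n=L-2$, & $\gamma_\eta=-1$,\\
$N=L$, $L$ odd: & $n=L-2$, & $\gamma_\eta=\pm\ri$,\\
$N>L$, $L$ odd: & $n=2L-N$, & $\gamma_\eta=-1$.
\end{tabular}
\end{center}
This determines $N$, and then $t(0)$ determines $p$. Different lines in
the same exceptional sector are separated by $F_n(\xi)$. The claim
follows.

An algebra that acts irreducibly on mutually inequivalent finite
dimensional spaces induces the direct sum of their full matrix
algebras. Hence $\CB$ induces all of $\CD$. With (\ref{BA}) and
(\ref{AD}) we obtain
\begin{equation}\label{main}
\CB=\CA=\CD ,
\end{equation}
which is statement (A).

By (\ref{dec}), the commutant of $\CD$ contains one copy of
${\rm End}(\CV_{S,N})$ for each regular sector and one for each
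exceptional multiplet. The operators in $\gl$ together with $\hat U$
generate one such copy for each sector, and the projectors onto the
exceptional multiplets supply the rest. This is statement (B).

A common eigenvector of all transfer matrices spans a one dimensional
representation of $\CD$. Every regular sector meets at least two
layers, so its dimension exceeds one. The vector therefore lies in an
exceptional multiplet. With the counting in section 7 this is statement
(C).

To prove (D), let $\CA_U\subset\CA$ be generated by $V$ and the
transfer matrices at coupling $U$. It contains $t(0)$, $T=H-UV$ and the
$Q_n$. Since $F_n(\xi)$ is a polynomial in $\xi$, the algebra $\CB$ has
a basis consisting of finitely many products of its generators, with
positive values of $\xi$. In these products we replace every
$F_n(\xi)$ by the operator under the limit in (\ref{lim}). We obtain
elements of $\CA_U$ that are linearly independent for large $U$. By
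(\ref{main}), $\CA_U=\CA$ for large $U$.

Now $t(\lambda|U)$ is real analytic in $\lambda$, and its Taylor
coefficients at $\lambda=0$ are polynomials in $U$. For one large $U$,
choose a basis of $\CA$ consisting of products of $V$ and these
coefficients. Its linear independence is expressed by a minor which is
a non-zero polynomial in $U$. Hence $\CA_U=\CA$ for all but finitely
many $U$. The second half of (D) is proved in appendix C.

\section{Conclusions}
The invariance of the transfer matrix found in \cite{GoMu97} is
complete up to an explicit commutative algebra of projectors. No
regular sector can be split by a $U$-independent change of basis.
Conversely, every operator with the known symmetries that is diagonal
on the exceptional basis vectors is a polynomial in transfer matrices.
By (D), outside a finite set of couplings it suffices to ask that an
operator commute with the transfer matrix at one coupling and with the
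Hamiltonian at one other. It is then of the form given in (B).

We have not determined this finite set of couplings, and we have not
treated chains of fewer than five sites. Nor have we solved the
corresponding problem for the Hamiltonian alone, whose $U$-independent
symmetry is strictly larger. It includes the reflection of the chain,
and there is more. For the half-filled six-site ring with $S^z=0$, six
$U$-independent eigenvectors of $H$ with energy $U/2$ and momentum
$\pi$ are reported in \cite{YAS02}. Our list provides five, three of
type (a) and two of type (c). By (C), the sixth is not a
$U$-independent eigenvector of the transfer matrix.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Subset sums}
\setcounter{equation}{0}
The sums of the $j$-element subsets of $r$ consecutive integers form
$j(r-j)+1$ consecutive integers. For $r=L$ and $0<j<L$ this number is
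at least $L$. Thus every element of $\mathbb Z_L$ is the sum of a
$j$-element subset, as was used in section 3.

In section 6 we needed the following statement. \emph{Let $L\ge5$,
$1\le j\le L-3$ and $q,q'\in\mathbb Z_L$. Then there are disjoint
subsets $X,Y$ of $\mathbb Z_L$ with $|X|=2$, $|Y|=j$, $\sum X=q$ and
$\sum Y=q'$.}

The complement of $X\cup Y$ has $L-2-j$ elements and a prescribed sum.
Interchanging it with $Y$ if necessary, we may assume $j\le L/2-1$. The
two-element subsets with sum $q$ are mutually disjoint. Their number is
$(L-1)/2$ for odd $L$, $L/2$ for even $L$ and odd $q$, and $L/2-1$ for
even $L$ and even $q$. If this number exceeds $j$, we take any $Y$ with
sum $q'$, and one of these subsets misses it.

There remains the case where $L$ and $q$ are even and $j=L/2-1$. Choose
$x$ with $2x=q$. It belongs to none of the two-element subsets with sum
$q$, so it suffices to find $Y$ containing $x$. The $(j-1)$-element
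subsets of the other $L-1$ residues have $(j-1)(L-j)+1$ consecutive
sums, which is at least $L$ for $L\ge8$. For $L=6$ we have $j=2$. If
$q'\ne q$, we take $Y=\{x,q'-x\}$. If $q'=q$, we take for $X$ and $Y$
the two subsets with sum $q$.

\section{Free fermions}
\setcounter{equation}{0}
Suppose one species is absent or fills the band. Then its auxiliary
occupation number is constant along the chain. The transfer matrix is
a linear combination of two operators of the form
\begin{equation}\label{ff}
{\rm tr}_0\Bigl((-1)^{(m-1)n_0}\,
 r_{0L}e^{\pm h\sigma_0^z}\cdots r_{01}e^{\pm h\sigma_0^z}\Bigr),
\end{equation}
acting on the $m$ particles of the other species. This is the
six-vertex model at the free fermion point in a field, whose
eigenvectors are well known \cite{LiWu72}. We include the short
argument.

Place the auxiliary site to the left of site $1$ and let it advance one
step at every vertex. The product in (\ref{ff}) becomes a product of
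nearest neighbour gates on an open chain of $L+1$ sites. In each gate
the determinant of the one-particle block is $1-b^2=a^2$. This equals
the product of the weights of the empty and the full state. Hence, up
to a common factor, the matrix elements of the product are the minors
of a single $(L+1)\times(L+1)$ matrix.

Write this matrix in block form. Let $\mu$ be its auxiliary entry,
$v$ and $u$ the rest of its auxiliary row and column, and $M$ its
$L\times L$ block. The auxiliary site ends up on the right, and moving
its row to the top costs a sign $(-1)^m$. The element of (\ref{ff})
between sets $X$ and $Y$ of occupied sites is thus proportional to
\begin{equation}
\det M_{YX}-\det\begin{pmatrix}\mu&v_X\\u_Y&M_{YX}\end{pmatrix}
=(1-\mu)\det\Bigl(M+\frac{uv}{1-\mu}\Bigr)_{YX}.
\end{equation}
For generic $\lambda$, (\ref{ff}) is therefore a multiple of the $m$th
exterior power of a matrix that does not depend on $m$. For $m=1$ the
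trace is untwisted, so this matrix is circulant. Hence (\ref{ff}) is
diagonal in the Slater determinants of plane waves. The same holds for
all $\lambda$ by continuity.

\section{Chains of prime length}
\setcounter{equation}{0}
From $H$ and $I_2$ at two distinct couplings we obtain $T$, $V$ and
$K-K^\dagger$. Since $K+K^\dagger=\sum_nQ_nTQ_n$, we also obtain $K$.
We will show that for prime $L$ the eigenvalue $\sum_iz_i$ of $K$
determines the set $z$ in every inner layer. Then $t(0)$ determines
$\gamma_\eta$ by (\ref{eig}), so $F_n(\xi)$ is a polynomial in $K$,
$t(0)$ and $Q_n$. In view of (\ref{main}) this proves the second half
of (D).

The order of $\omega$ divides $2n\ell$ and is therefore prime to $L$.
Choose the $L$th root $\rho$ of $\omega$ whose order is prime to $L$.
Then
\begin{equation}
\sum_iz_i=\rho\sum_{k\in\mathbb Z_L}\chi(k)\zeta^k,
\end{equation}
where $\chi$ is the indicator function of an $n$-element set. Suppose
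that $(\rho',\chi')$ gives the same value. The polynomial
$1+X+\dots+X^{L-1}$ is irreducible over $\mathbb Q(\rho,\rho')$. Hence
$\rho\chi(k)-\rho'\chi'(k)$ equals an algebraic integer $\kappa$ that
does not depend on $k$. Summing over $k$ we find
$n(\rho-\rho')=L\kappa$. Since $n$ and $L$ are coprime,
$(\rho-\rho')/L$ is an algebraic integer. All its conjugates have
modulus at most $2/L<1$, so it vanishes. Thus $\rho=\rho'$, $\kappa=0$
and $\chi=\chi'$.

\begin{thebibliography}{99}

\bibitem{LiWu68}
E.~H. Lieb and F.~Y. Wu, Phys. Rev. Lett. {\bf 20}, 1445 (1968).

\bibitem{Sh86}
B.~S. Shastry, Phys. Rev. Lett. {\bf 56}, 1529 and 2453 (1986).

\bibitem{Sh88}
B.~S. Shastry, J. Stat. Phys. {\bf 50}, 57 (1988).

\bibitem{OWA87}
E.~Olmedilla, M.~Wadati, and Y.~Akutsu,
J. Phys. Soc. Jpn. {\bf 56}, 2298 (1987).

\bibitem{Book}
F.~H.~L. Essler, H.~Frahm, F.~G\"ohmann, A.~Kl\"umper, and
V.~E. Korepin, {\em The One-Dimensional Hubbard Model},
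Cambridge University Press (2005).

\bibitem{HeLi71}
O.~J. Heilmann and E.~H. Lieb,
Ann. N.Y. Acad. Sci. {\bf 172}, 584 (1971).

\bibitem{Ya89}
C.~N. Yang, Phys. Rev. Lett. {\bf 63}, 2144 (1989).

\bibitem{YaZh90}
C.~N. Yang and S.~C. Zhang, Mod. Phys. Lett. B {\bf 4}, 759 (1990).

\bibitem{GoMu97}
F.~G\"ohmann and S.~Murakami, J. Phys. A {\bf 30}, 5269 (1997),
cond-mat/9610096.

\bibitem{SUW98}
M.~Shiroishi, H.~Ujino, and M.~Wadati,
J. Phys. A {\bf 31}, 2341 (1998).

\bibitem{MaRa98}
M.~J. Martins and P.~B. Ramos, Nucl. Phys. B {\bf 522}, 413 (1998).

\bibitem{Ma16}
M.~J. Martins, Algebraic Geometry methods associated to the
one-dimensional Hubbard model, arXiv:1602.00523.

\bibitem{Fu23a}
K.~Fukai, All Local Conserved Quantities of the One-Dimensional
Hubbard Model, arXiv:2301.03621.

\bibitem{YAS02}
E.~A. Yuzbashyan, B.~L. Altshuler, and B.~S. Shastry,
J. Phys. A {\bf 35}, 7525 (2002), cond-mat/0201551.

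\bibitem{Fu23b}
K.~Fukai, Proof of completeness of the local conserved quantities in
the one-dimensional Hubbard model, arXiv:2309.09354.

\bibitem{MoMo22}
S.~Moudgalya and O.~I. Motrunich, From Symmetries to Commutant
Algebras in Standard Hamiltonians, arXiv:2209.03370.

\bibitem{CaIs89}
W.~J. Caspers and P.~L. Iske, Physica A {\bf 157}, 1033 (1989).

\bibitem{OgSh90}
M.~Ogata and H.~Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).

\bibitem{Po05}
A.~Postnikov, Duke Math. J. {\bf 128}, 473 (2005).

\bibitem{An67}
P.~W. Anderson, Phys. Rev. Lett. {\bf 18}, 1049 (1967).

\bibitem{LiWu72}
E.~H. Lieb and F.~Y. Wu, in {\em Phase Transitions and Critical
Phenomena}, Vol.~1, edited by C.~Domb and M.~S. Green, Academic Press,
London (1972).

\end{thebibliography}

\end{document}
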